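\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[comma]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\bar{D}}

\title[A short proof for Studentized nonlinear statistics]{A short proof of the Berry-Esseen bound for Studentized nonlinear statistics, with an application to U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Berry-Esseen bound of Leung, Shao and Zhang for Studentized nonlinear statistics. One deterministic inequality takes the place of the randomized concentration inequality, the exponential moment estimates and the resampling in their argument, and it leads to a stronger bound. We also show that the original statement needs a correction at negative arguments, and supply a sharp one. As an application, we bound the normal approximation error for Studentized U-statistics of any degree without a third moment of the kernel.
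\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper simplifies the proof of a general Berry-Esseen (B-E) bound for statistics with an estimated scale. The data are independent random variables $X_1,\dots,X_n$. Each $\xi_i$ is a function of $X_i$ alone, with
\begin{equation}\label{assumptions}
\bE[\xi_i]=0\quad\text{and}\quad\sum_{i=1}^n\bE[\xi_i^2]=1 .
\end{equation}
The object of study is the \emph{Studentized nonlinear statistic}
\begin{equation}\label{stat}
T\equiv\frac{W_n+D_1}{(1+D_2)^{1/2}},\qquad W_n\equiv\sum_{i=1}^n\xi_i,
\end{equation}
whose remainders $D_1$ and $D_2\ge-1$ are arbitrary measurable functions of the data. The value given to $T$ when $D_2=-1$ will not matter.

\citet{CS07} treated the case $D_2=0$ by Stein's method, and \citet{SZZ16} proposed a bound for general $D_2$. \citet{LSZ} found gaps in the latter work and gave a new version, their Theorem~2.1, in terms of censored variables. Their argument linearizes the square root in \eqref{stat} and develops an exponential randomized concentration inequality, which is applied twice. It also uses independent copies of the data, Bennett's inequality and nonuniform estimates of the Stein solution, with separate treatments of small and large arguments. We know of no shorter proof in the literature.

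The proof given here needs none of these steps. We solve the Stein equation at the exact random threshold for $W_n$, taking the \emph{observed} sum of squares as the variance. The error is then controlled, for each realization of the data, by an inequality about $n$ real numbers (Lemma~\ref{lem:key}). It remains to delete one observation from each term of that inequality and to expand the normal distribution function to second order. The outcome, Theorem~\ref{thm:sharp}, is stronger than the original bound. From it we recover the main theorem of \citet{LSZ} as Theorem~\ref{thm:main}, and their other two theorems, in improved form, as Theorems~\ref{thm:form} and~\ref{thm:U}. The only outside results used for the two main bounds are textbook estimates for solutions of the Stein equation.

One qualification is necessary. Theorem~2.1 of \citet{LSZ} is stated for all real $x$, while its proof treats $x\ge0$ and then appeals to a change of sign. Its right side is not invariant under that change, and the statement as printed is false for $x<0$. We prove it exactly as stated for $x\ge0$, prove it for $x<0$ with an extra factor $1+|x|$, and show by example that this factor has the right order. Symmetrizing a single weight gives a bound that is uniform on the whole line.

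Several ingredients have precedents. Testing against a censored linear function is Stein's device for concentration inequalities; see \citet{HC78} and \citet{CS07}. The closest predecessor of our method is \citet[Section~4]{SZ16}, where the Stein solution is evaluated at random thresholds and differentiated in the threshold. A Stein solution with a random variance is used for martingales by \citet{R18}. \citet{SZ19} handle the jump of the indicator by monotonicity, and \citet{J26} works with pairs of summands for dependency graphs. The simplification here comes from combining the observed variance with a test function that has one censoring level for each summand.

{\bf\emph{Notation}}. We write $\Phi$ and $\phi$ for the standard normal distribution function and density, $\bar\Phi=1-\Phi$, and $I(\cdot)$ for an indicator. Maxima and minima are denoted by $\vee$ and $\wedge$, and $y_\pm=(\pm y)\vee0$. The number $y$ \emph{censored} at level $c\ge0$ is
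\[
[y]_c\equiv(-c)\vee(y\wedge c),
\]
a nondecreasing and $1$-Lipschitz function of $y$. The $L^p$ norm is $\|\cdot\|_p$. The letter $C$ stands for an absolute constant that can change between occurrences. Sums over $i$ run from $1$ to $n$.

\section{General bounds for Studentized nonlinear statistics}\label{sec:general}

Define the censored summands and their sums by
\[
\eta_i\equiv[\xi_i]_1,\qquad W\equiv\sum_i\eta_i,\qquad W^{(i)}\equiv W-\eta_i,\qquad V^2\equiv\sum_i\eta_i^2 ;
\]
in \citet{LSZ}, $\eta_i$ and $W$ are called $\xi_{b,i}$ and $W_b$. Put $\beta\equiv\beta_2+\beta_3$, where
\[
\beta_2\equiv\sum_i\bE[\xi_i^2I(|\xi_i|>1)],\qquad\beta_3\equiv\sum_i\bE[|\xi_i|^3I(|\xi_i|\le1)].
\]
For $j=1,2$, let $D_j^{(i)}$ be any function of the data that does not involve $X_i$, and set
\[
\bD_j\equiv[D_j]_{1/2},\qquad\bD_j^{(i)}\equiv[D_j^{(i)}]_{1/2},\qquad\delta_{ji}\equiv|\bD_j-\bD_j^{(i)}|,\qquad p\equiv\sum_{j=1}^2P(|D_j|>1/2).
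\]
The function $f_z(w)\equiv\Phi(w\wedge z)\bar\Phi(w\vee z)/\phi(w)$ solves the Stein equation
\begin{equation}\label{stein}
f_z'(w)-wf_z(w)=I(w\le z)-\Phi(z),
\end{equation}
which also serves to define $f_z'(z)$. The bound of \citet{LSZ} is expressed through
\begin{multline}\label{B}
B_n\equiv\beta+\|\bD_1\|_2+\bE[(1+e^W)\bD_2^2]+\sup_{y\ge0}\big|y\,\bE[\bD_2f_y(W)]\big|\\
+\sum_{j=1}^2\sum_i\Big(\bE[\eta_i^2]\,\bE\big[(1+e^{W^{(i)}})\delta_{ji}\big]+\bE\big[|\eta_i|(1+e^{W^{(i)}/2})\delta_{ji}\big]\Big).
\end{multline}

\begin{theorem}[The Leung-Shao-Zhang bound]\label{thm:main}
Let $T$ be as in \eqref{assumptions}-\eqref{stat}.
\begin{enumerate}
\item[(i)] We have
\[
\sup_{x\ge0}|P(T\le x)-\Phi(x)|\le p+CB_n ,
\]
and $|P(T\le x)-\Phi(x)|\le p+C(1+|x|)B_n$ for each $x<0$.
\item[(ii)] If $\tilde B_n$ denotes $B_n$ with $e^{W^{(i)}/2}$ changed to $e^{|W^{(i)}|/2}$ in the terms with $j=2$, then
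\[
\sup_{x\in\bR}|P(T\le x)-\Phi(x)|\le p+C\tilde B_n .
\]
\item[(iii)] For every $a\ge1$ there is a sequence of such statistics, with $D_1=0$ and $D_2\to0$ uniformly, for which $p=0$ and
\[
\liminf_{n\to\infty}\frac{|P(T\le-a)-\Phi(-a)|}{B_n}\ge\frac a{18}.
\]
\end{enumerate}
\end{theorem}

Part (iii) shows that the factor $1+|x|$ in (i) cannot be removed. Parts (i) and (ii) are deduced in Appendix~\ref{app:main} from the next result, which is proved in Appendix~\ref{app:sharp}.

\begin{theorem}[B-E bound without exponential weights]\label{thm:sharp}
Let $\omega_x(w)\equiv1+(x\wedge w_+)$ for $x\ge0$, and $\omega_x(w)\equiv1+(|x|\wedge w_-)$ for $x<0$. Under \eqref{assumptions}-\eqref{stat}, for every $x\in\bR$,
\begin{multline}\label{sharp}
|P(T\le x)-\Phi(x)|\le p+C\Big\{\beta+\bE|\bD_1|+|\bE[\bD_2]|+\bE[\bD_2^2]\\
+\sum_i\bE\big[|\eta_i|\big(\delta_{1i}+\omega_x(W^{(i)})\delta_{2i}\big)\big]\Big\}.
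\end{multline}
\end{theorem}

Since $\omega_x(w)\le1+|w|$, this is a uniform bound. In comparison with \eqref{B}, the terms containing $\bE[\eta_i^2]$ have disappeared, and the supremum involving the Stein solution has become the mean of $\bD_2$. That mean is easy to estimate when the denominator is close to the sum of squares.

\begin{theorem}[B-E bound for a denominator close to the sum of squares]\label{thm:form}
Assume \eqref{assumptions}-\eqref{stat}, and suppose that $D_2=(-1)\vee(\Pi_1+\Pi_2)$, where $\Pi_1\equiv V^2-\bE[V^2]$ and $\Pi_2$ is a function of the data. If $Y_i\ge0$ are random variables with $\delta_{2i}\le2\eta_i^2+Y_i$, then
\begin{multline*}
\sup_{x\in\bR}|P(T\le x)-\Phi(x)|\le C\Big\{\beta+\|D_1\|_1+\|\Pi_2\|_1\\
+\sum_i\|\xi_i\|_2\big(\|D_1-D_1^{(i)}\|_2+\|Y_i\|_2\big)\Big\}.
\end{multline*}
\end{theorem}

The proof is in Appendix~\ref{app:form}. If $\Pi_2^{(i)}$ does not involve $X_i$, we may choose $D_2^{(i)}=\Pi_1-\eta_i^2+\Pi_2^{(i)}$ and $Y_i=|\Pi_2-\Pi_2^{(i)}|$. As $\beta\le\sum_i\bE|\xi_i|^3$, this gives Theorem~2.3 of \citet{LSZ}, with $L^1$ in place of $L^2$ norms of $D_1$ and $\Pi_2$.

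\section{Application to Studentized U-statistics}\label{sec:U}

Now let the data be identically distributed, and let $h$ be a symmetric kernel of degree $m<n/2$. For a subset $J$ of $\{1,\dots,n\}$ of size $m$, write $h_J$ for $h$ evaluated at $(X_j)_{j\in J}$. Put $g(y)\equiv\bE[h(y,X_2,\dots,X_m)]$ and assume
\begin{equation}\label{Uassumptions}
\bE[h]=0,\qquad\bE[g^2]=1,\qquad\bE[h^2]<\infty,\qquad\bE|g|^3<\infty .
\end{equation}
The U-statistic and its jackknife variance estimator are given by
\[
U_n\equiv\binom nm^{-1}\sum_Jh_J,\qquad q_i\equiv\binom{n-1}{m-1}^{-1}\sum_{J\ni i}h_J,\qquad s_n^2\equiv\frac{n-1}{(n-m)^2}\sum_i(q_i-U_n)^2 .
\]
Let $s_n^{*2}$ be defined like $s_n^2$ with $q_i$ in place of $q_i-U_n$, and set $T_n\equiv\sqrt nU_n/(ms_n)$ and $T_n^*\equiv\sqrt nU_n/(ms_n^*)$.

\begin{theorem}[B-E bound for Studentized U-statistics]\label{thm:U}
Under \eqref{Uassumptions},
\[
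\sup_{x\in\bR}|P(T_n\le x)-\Phi(x)|\le C\,\frac{\bE|g|^3+\|h\|_2+m}{\sqrt n},
\]
and the same is true of $T_n^*$.
\end{theorem}

Theorem~3.1 of \citet{LSZ} has $m(\bE[h^2]+\|g\|_3\|h\|_3)$ in place of $\|h\|_2+m$. It follows from Theorem~\ref{thm:U} because $\bE[h^2]\ge1$. For $m=2$, weaker moment conditions are already known to suffice by Fourier methods: \citet{BJZ09} need a kernel moment of order above $5/3$, and \citet{JLWZ26} reach $5/3$. The interest of Theorem~\ref{thm:U} lies in its dependence on the degree and in its short proof.

Let $\xi_i\equiv g(X_i)/\sqrt n$ and $\bar h_J\equiv h_J-\sum_{j\in J}g(X_j)$. For a set $A$ of at most two indices, define
\[
r_A\equiv\frac1{\sqrt n}\binom{n-1}{m-1}^{-1}\sum_{J\supset A}\bar h_J ,
\]
and abbreviate $r_{\{i\}}$ and $r_{\{i,k\}}$ to $r_i$ and $r_{ik}$. We need only one moment estimate, proved in Appendix~\ref{app:r}.

\begin{lemma}[Moment bound for the remainders]\label{lem:r}
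If $m^2\le n$ and $|A|\le2$, then $\bE[r_A^2]\le14\,\bE[h^2]/n^{1+|A|}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Put $\tau\equiv(\|h\|_2+m)/\sqrt n$, and note that $\beta\le\bE|g|^3/\sqrt n$. We may assume $\tau\le1/4$, so that Lemma~\ref{lem:r} applies. With $c\equiv(n-1)/(n-m)\in[1,2]$ and $y_i\equiv\xi_i+cr_i$, the definitions give
\begin{equation}\label{Udecomp}
\frac{\sqrt nU_n}m=W_n+r_\emptyset,\qquad\frac{cq_i}{\sqrt n}=y_i+\frac{m-1}{n-m}W_n .
\end{equation}

We first treat $T\equiv(W_n+r_\emptyset)/S$, where $S^2\equiv\sum_iy_i^2$. In Theorem~\ref{thm:form} take $D_1=r_\emptyset$, $D_1^{(k)}=r_\emptyset-r_k$ and $D_2=S^2-1$. Then
\[
\Pi_2=\sum_i\big(\xi_i^2-\eta_i^2-\bE[\xi_i^2-\eta_i^2]\big)+2c\sum_i\xi_ir_i+c^2\sum_ir_i^2 ,
\]
so $\|D_1\|_1+\|\Pi_2\|_1\le C(\beta+\tau)$ by Lemma~\ref{lem:r} and the Cauchy-Schwarz inequality. The quantity $D_2^{(k)}\equiv\sum_{i\ne k}(y_i-cr_{ik})^2-1$ does not involve $X_k$. The map $t\mapsto[t^2-1]_{1/2}$ is $\sqrt6$-Lipschitz. Dropping $y_k^2$ from $S^2$ and then using the Euclidean triangle inequality, we obtain
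\[
\delta_{2k}\le(1\wedge y_k^2)+\sqrt6\,c\Big(\sum_{i\ne k}r_{ik}^2\Big)^{1/2}\le2\eta_k^2+Y_k,\qquad Y_k\equiv4|r_k|+5\Big(\sum_{i\ne k}r_{ik}^2\Big)^{1/2}.
\]
Lemma~\ref{lem:r} gives $\|r_k\|_2+\|Y_k\|_2\le C\|h\|_2/n$. Hence, by Theorem~\ref{thm:form} and \eqref{D2bounds},
\begin{equation}\label{Tbound}
\sup_x|P(T\le x)-\Phi(x)|+P(S^2<1/2)\le C(\beta+\tau).
\end{equation}

Now let $s$ be either $s_n$ or $s_n^*$. By \eqref{Udecomp}, $s^2=\frac n{n-1}\sum_i(y_i+t)^2$, where $t$ is a random shift, common to all $i$, with $\|t\|_2\le Cm/n$. Also $\bE[S^2]\le C$, and $\sum_iy_i=W_n+cmr_\emptyset$ has $L^2$ norm at most $Cm$. Expanding the square gives $\bE|s^2-S^2|\le Cm^2/n\le C\tau^2$. By Markov's inequality and \eqref{Tbound}, we therefore have $|s/S-1|\le2\tau$ outside an event of probability at most $C(\beta+\tau)$. Off that event,
\[
T\le x-2\tau|x|\quad\Longrightarrow\quad\frac{\sqrt nU_n}{ms}\le x\quad\Longrightarrow\quad T\le x+2\tau|x| .
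\]
Since $|\Phi(x\pm2\tau|x|)-\Phi(x)|\le2\tau|x|\phi(x/2)\le C\tau$, the result follows from \eqref{Tbound}.
\end{proof}

\appendix

\section{Technical lemmas}\label{app:tech}

\begin{lemma}[Censored summands]\label{lem:moments}
Each of the quantities
\[
\sum_iP(\xi_i\ne\eta_i),\qquad\sum_i|\bE[\eta_i]|,\qquad|\bE[V^2]-1|,\qquad\sum_i\bE|\eta_i|^3,\qquad\operatorname{var}(V^2)
\]
is at most $\beta$. Moreover,
\[
\|W^{(i)}\|_2\le\sqrt2,\qquad\bE[(V^2-1)^2]\le2\beta,\qquad\sum_i\bE\big[|\eta_i|^3(2+|W^{(i)}|)\big]\le4\beta .
\]
If $G_i$ is integrable, and $G_i'$ is a function of the data other than $X_i$ with $|G_i'|\le M$, then
\begin{equation}\label{loo}
\Big|\sum_i\bE[\eta_iG_i]\Big|\le M\beta+\sum_i\bE\big[|\eta_i|\,|G_i-G_i'|\big].
\end{equation}
\end{lemma}

\begin{proof}
Each of $I(\xi_i\ne\eta_i)$, $|\xi_i-\eta_i|$ and $\xi_i^2-\eta_i^2$ lies between $0$ and $\xi_i^2I(|\xi_i|>1)$. So the first three quantities are at most $\beta_2\le1$, and the fourth is at most $\beta_3+\beta_2$. The fifth is at most $\sum_i\bE[\eta_i^4]$, hence at most the fourth. Adding variance and squared mean gives $\bE[(W^{(i)})^2]\le1+\beta_2^2$ and $\bE[(V^2-1)^2]\le\beta+\beta_2^2$. The last two assertions follow because $\eta_i$ is independent of $W^{(i)}$ and of $G_i'$.
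\end{proof}

We use two standard facts from \citet[Lemmas~2.3 and~2.4]{CGS11}. First,
\begin{equation}\label{fbounds}
0<f_z(w)\le1\quad\text{and}\quad|f_z'(w)|\le1\qquad\text{for all }w,z .
\end{equation}
Second, if $\psi$ is $1$-Lipschitz and $N$ is standard normal, the equation $u'(w)-wu(w)=\psi(w)-\bE[\psi(N)]$ has a solution with $|u|,|u'|,|u''|\le2$.

\begin{lemma}[Dependence of $f_z$ on the threshold]\label{lem:dz}
For $w\ne z$ we have $|\partial_zf_z(w)|\le1$ and $|z\,\partial_zf_z(w)|\le1+|w|$. If $z\ge0$, then $|w|$ can be replaced by $w_+$.
\end{lemma}

\begin{proof}
As $f_{-z}(-w)=f_z(w)$, we may take $z\ge0$. The ratio $\Phi(w)/\phi(w)=\int_0^\infty e^{wt-t^2/2}\,dt$ is increasing, and so $\bar\Phi/\phi$ is decreasing. If $w>z$, then $|\partial_zf_z(w)|=\phi(z)\bar\Phi(w)/\phi(w)\le1$ and $z\le w_+$. If $w<z$, then
\[
|\partial_zf_z(w)|=\frac{\phi(z)\Phi(w)}{\phi(w)}\le\frac{\phi(z)}{\phi(w_+)}\le e^{-(z-w_+)^2/2}.
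\]
Now write $z=w_++(z-w_+)$ and use $te^{-t^2/2}\le1$.
\end{proof}

\section{A deterministic inequality for the Stein equation}\label{app:key}

\begin{lemma}[Pathwise Stein inequality]\label{lem:key}
Let $z,a_1,\dots,a_n$ be real numbers with $Q\equiv\sum_ia_i^2\le1$. Put
\[
w\equiv\sum_ia_i,\qquad\gamma\equiv\sum_i|a_i|^3,\qquad\ell(y)\equiv\sum_ja_j^2\,[y-z]_{2|a_j|}.
\]
Then
\[
\Big|I(w\le z)-\Phi(z)+\sum_ia_if_z(w-a_i)\Big|\le2(1-Q)+(1+5|w|)\gamma-2\sum_ia_i\ell(w-a_i).
\]
\end{lemma}

\begin{proof}
Write $f=f_z$. By \eqref{stein}, the expression inside the absolute value equals
\[
f'(w)-\sum_ia_i\{f(w)-f(w-a_i)\}=(1-Q)f'(w)+\sum_ia_i^2\int_0^1\{f'(w)-f'(w-ta_i)\}\,dt .
\]
By \eqref{stein} and \eqref{fbounds}, $|f'(w)-f'(w-b)|\le(1+|w|)|b|+I(|w-z|\le|b|)$ for every $b$. The left side of the lemma is thus at most
\begin{equation}\label{kappa}
(1-Q)+(1+|w|)\gamma+\kappa,\qquad\text{where }\kappa\equiv\sum_ia_i^2I(|w-z|\le|a_i|).
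\end{equation}

To bound $\kappa$, consider the numbers $a_i\{[w-z]_{2|a_j|}-[w-a_i-z]_{2|a_j|}\}$. All of them are nonnegative, by monotonicity. If $|a_i|\le|a_j|$ and $|w-z|\le|a_j|$, no censoring takes place and the number equals $a_i^2$. Therefore
\begin{align*}
\sum_ia_i\{\ell(w)-\ell(w-a_i)\}&\ge\sum_{i,j:\,|a_i|\le|a_j|}a_i^2a_j^2\,I(|w-z|\le|a_i|\vee|a_j|)\\
&\ge\frac12\sum_{i,j}a_i^2a_j^2\,I(|w-z|\le|a_i|\vee|a_j|)\ \ge\ \frac{Q\kappa}2 ,
\end{align*}
where the second step uses the symmetry of the summand in $i$ and $j$. Since $|\ell|\le2\gamma$ and $\kappa\le1$, we conclude that
\[
\kappa\le(1-Q)+Q\kappa\le(1-Q)+4|w|\gamma-2\sum_ia_i\ell(w-a_i).
\]
Substitute this into \eqref{kappa}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Suppose first that $x\ge0$. Define the random threshold and scale
\[
Z\equiv x(1+\bD_2)^{1/2}-\bD_1,\qquad v\equiv(V^2\vee\tfrac12)^{1/2},
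\]
and note that
\begin{equation}\label{v}
0\le v^2-V^2\le(V^2-1)^2,\qquad|v^2-1|\le|V^2-1| .
\end{equation}
The events $\{T\le x\}$ and $\{W\le Z\}$ agree unless some $|\xi_i|>1$ or some $|D_j|>1/2$, so their probabilities differ by at most $p+\beta$. It suffices to prove
\begin{align}
\big|P(W\le Z)-\bE[\Phi(Z/v)]\big|&\le C\Big\{\beta+\sum_i\bE\big[|\eta_i|\big(\delta_{1i}+\omega_x(W^{(i)})\delta_{2i}\big)\big]\Big\},\label{part1}\\
\big|\bE[\Phi(Z/v)]-\Phi(x)\big|&\le C\big\{\beta+\bE|\bD_1|+|\bE[\bD_2]|+\bE[\bD_2^2]\big\}.\label{part2}
\end{align}

\subsection{Proof of \eqref{part1}}
Introduce the random functions
\[
F(w)\equiv\frac1vf_{Z/v}\Big(\frac wv\Big),\qquad H(w)\equiv\frac1{v^4}\sum_j\eta_j^2\,[w-Z]_{2|\eta_j|}.
\]
Lemma~\ref{lem:key} with $a_i=\eta_i/v$ and $z=Z/v$, together with \eqref{v}, gives
\begin{multline*}
\Big|I(W\le Z)-\Phi(Z/v)+\sum_i\eta_iF(W^{(i)})\Big|\\
\le C\Big\{(V^2-1)^2+(1+|W|)\sum_i|\eta_i|^3\Big\}-2\sum_i\eta_iH(W^{(i)}).
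\end{multline*}
Take expectations and use Lemma~\ref{lem:moments}, with $|W|\le1+|W^{(i)}|$. The left side of \eqref{part1} is then at most
\begin{equation}\label{twosums}
C\beta+\Big|\sum_i\bE[\eta_iF(W^{(i)})]\Big|+2\Big|\sum_i\bE[\eta_iH(W^{(i)})]\Big| .
\end{equation}

Let $F_i$ and $H_i$ be obtained from $F$ and $H$ by omitting the term $j=i$ from $H$ and replacing $Z$ and $v$ by
\[
Z_i\equiv x(1+\bD_2^{(i)})^{1/2}-\bD_1^{(i)},\qquad v_i\equiv\big((V^2-\eta_i^2)\vee\tfrac12\big)^{1/2}.
\]
These functions do not involve $X_i$, and $|F_i|,|H_i|\le4$. We claim that, for every $w$,
\begin{equation}\label{claim}
|F(w)-F_i(w)|+|H(w)-H_i(w)|\le C\big\{(1+|w|)\eta_i^2+\delta_{1i}+\omega_x(w)\delta_{2i}\big\}.
\end{equation}
Given this claim, applying \eqref{loo} to both sums in \eqref{twosums} proves \eqref{part1}; the first term of \eqref{claim} contributes at most $C\beta$ by Lemma~\ref{lem:moments}. We verify \eqref{claim} in two steps. By continuity we may assume $w\ne Z$.

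\emph{Changing the scale.} We have $0\le v-v_i\le v^2-v_i^2\le\eta_i^2$. By \eqref{fbounds} and Lemma~\ref{lem:dz}, the derivative of $t^{-1}f_{Z/t}(w/t)$ in $t\ge2^{-1/2}$ is at most $C(1+|w|)$ in absolute value. So replacing $v$ by $v_i$ changes $F(w)$ by at most $C(1+|w|)\eta_i^2$. Omitting the term $j=i$ changes $H(w)$ by at most $8\eta_i^2$. The remaining sum over $j\ne i$ has absolute value at most $2v_i^2$, so replacing $v$ by $v_i$ then costs at most $2v_i^2(v_i^{-4}-v^{-4})\le16\eta_i^2$.

\emph{Changing the threshold.} Let $\psi(z)$ denote $F_i(w)$ or $H_i(w)$ with $z$ in place of $Z_i$. This is a Lipschitz function of $z$, and almost everywhere
\[
|\psi'(z)|\le2,\qquad z_+|\psi'(z)|\le C(1+w_+).
\]
For $F_i$ this is Lemma~\ref{lem:dz}, and for $H_i$ it follows from $|\psi'(z)|\le2I(|w-z|\le2)$. Every $z$ between $Z$ and $Z_i$ satisfies $z\ge x/\sqrt2-1/2$, hence $x\le\sqrt2z_++1$. For such $z$, the product $x|\psi'(z)|$ is at most both $2x$ and $C(1+w_+)$, and thus at most $C\omega_x(w)$. Since $|Z-Z_i|\le\delta_{1i}+x\delta_{2i}$, we get $|\psi(Z)-\psi(Z_i)|\le C\{\delta_{1i}+\omega_x(w)\delta_{2i}\}$. This proves \eqref{claim}.

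\subsection{Proof of \eqref{part2}}
Write $Z/v=xe^L-\bD_1/v$, where $2L\equiv\log(1+\bD_2)-\log v^2$. Removing $\bD_1/v$ changes $\Phi(Z/v)$ by at most $|\bD_1|$. The first two derivatives of $t\mapsto\Phi(xe^t)$ are $y\phi(y)$ and $y(1-y^2)\phi(y)$ at $y=xe^t$, so they are bounded uniformly in $x$ and $t$. By Taylor's formula,
\[
\big|\bE[\Phi(xe^L)]-\Phi(x)\big|\le C\big(|\bE[L]|+\bE[L^2]\big).
\]
For $t\ge-1/2$ we have $|\log(1+t)-t|\le t^2$ and $|\log(1+t)|\le2|t|$. Apply these with $t=\bD_2$ and with $t=v^2-1$. By \eqref{v} and Lemma~\ref{lem:moments}, $|\bE[v^2-1]|\le3\beta$ and $\bE[(v^2-1)^2]\le2\beta$, and \eqref{part2} follows.

\subsection{Negative $x$}
The statistic $-T$ has the form \eqref{stat}, with $\xi_i$, $D_1$ and $D_1^{(i)}$ negated. For $x<0$,
\[
P(T\le x)-\Phi(x)=\lim_{y\uparrow|x|}\{\Phi(y)-P(-T\le y)\},
\]
and $\omega_y(-w)\le\omega_x(w)$ for $0\le y\le|x|$. So \eqref{sharp} follows from the case already proved. \qed

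\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Proof of (i) and (ii)}
We have $\omega_x(w)\le2(1+e^{w/2})$ for $x\ge0$. For all $x$, we have $\omega_x(w)\le1+|x|$ and $\omega_x(w)\le2(1+e^{|w|/2})$. Comparing \eqref{sharp} with \eqref{B} term by term, we see that it only remains to show $|\bE[\bD_2]|\le CB_n$.

The number $\mu\equiv\bE[f_1(N)]$, with $N$ standard normal, is a positive absolute constant. As $f_1$ is $1$-Lipschitz, there is a function $u$ with $u'(w)-wu(w)=f_1(w)-\mu$ and $|u|,|u'|,|u''|\le2$. By Taylor's formula,
\begin{align*}
\Big|f_1(W)-\mu+\sum_i\eta_iu(W^{(i)})\Big|&=\Big|u'(W)-\sum_i\eta_i\{u(W)-u(W^{(i)})\}\Big|\\
&\le2|1-V^2|+\sum_i|\eta_i|^3 .
\end{align*}
Multiply by $\bD_2$ inside the absolute value and take expectations. Use $2|\bD_2||1-V^2|\le\bD_2^2+(1-V^2)^2$, and apply \eqref{loo} with $G_i=\bD_2u(W^{(i)})$ and $G_i'=\bD_2^{(i)}u(W^{(i)})$. This gives
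\[
\mu|\bE[\bD_2]|\le\big|\bE[\bD_2f_1(W)]\big|+\bE[\bD_2^2]+4\beta+2\sum_i\bE[|\eta_i|\delta_{2i}]\le CB_n . \tag*{\qed}
\]

\subsection{Proof of (iii)}
Fix $a\ge1$, and let $n\ge16$ and $\varepsilon\equiv n^{-1/4}$. Let the $\xi_i$ equal $\pm n^{-1/2}$ with equal probabilities, so that $W=W_n$ and $\beta=n^{-1/2}=o(\varepsilon)$. Take
\[
D_1=D_1^{(i)}=0,\qquad D_2=\varepsilon I(W\le-a),\qquad D_2^{(i)}=\varepsilon I(W^{(i)}\le-a).
\]
Then $p=0$ and $\{T\le-a\}=\{W\le-a\sqrt{1+\varepsilon}\}$. The classical Berry-Esseen theorem gives
\[
\Phi(-a)-P(T\le-a)=\varepsilon\{a\phi(a)/2+o(1)\}.
\]

We now estimate $B_n$. First, $\bE[(1+e^W)\bD_2^2]\le2\varepsilon^2$. Next, $0\le yf_y(w)\le yf_y(y)\le1$ for $y\ge0$, so the supremum in \eqref{B} is at most $\varepsilon P(W\le-a)\le\varepsilon\{\phi(a)+o(1)\}$. Finally, $\delta_{2i}\le\varepsilon I(|W^{(i)}+a|\le n^{-1/2})$. On this event $W^{(i)}\le0$, and $W^{(i)}$ takes at most two values. By the de Moivre-Laplace local limit theorem, its probability is at most $\{4\phi(a)+o(1)\}n^{-1/2}$. The double sum in \eqref{B} is therefore at most $\varepsilon\{8\phi(a)+o(1)\}$. Altogether $B_n\le\varepsilon\{9\phi(a)+o(1)\}$, which proves (iii). \qed

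\section{Proof of Theorem~\ref{thm:form}}\label{app:form}

Here $\bD_2=[\Pi_1+\Pi_2]_{1/2}$, which is within $|\Pi_2|$ of $[\Pi_1]_{1/2}$. Since $|[t]_{1/2}-t|\le t^2$, both $|\bD_2-\Pi_1|$ and $\bD_2^2$ are at most $\Pi_1^2+|\Pi_2|$. As $\bE[\Pi_1]=0$ and $\bE[\Pi_1^2]\le\beta$, it follows that
\begin{equation}\label{D2bounds}
|\bE[\bD_2]|\vee\bE[\bD_2^2]\le\beta+\|\Pi_2\|_1,\qquad P(|D_2|>1/2)\le4\bE[\bD_2^2]\le4(\beta+\|\Pi_2\|_1).
\end{equation}
Also $P(|D_1|>1/2)+\bE|\bD_1|\le3\|D_1\|_1$. Independence of $\eta_i$ and $W^{(i)}$, the Cauchy-Schwarz inequality and $\|1+|W^{(i)}|\|_2\le3$ give
\[
\bE\big[|\eta_i|\big(\delta_{1i}+(1+|W^{(i)}|)\delta_{2i}\big)\big]\le\|\xi_i\|_2\|D_1-D_1^{(i)}\|_2+6\bE|\eta_i|^3+3\|\xi_i\|_2\|Y_i\|_2 .
\]
Insert these estimates into \eqref{sharp}. \qed

\section{Proof of Lemma~\ref{lem:r}}\label{app:r}

If $m=1$, then $\bar h_J=0$, so let $m\ge2$. By the decomposition of \citet{H48}, $\bar h_J$ is a sum of orthogonal components indexed by the subsets of $J$ of size $j\ge2$. Let $\sigma_j^2$ be the variance of a component of size $j$, so that $\sum_{j\ge2}\binom mj\sigma_j^2\le\bE[h^2]$. If $|J\cap J'|=k$, then
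\[
\bE[\bar h_J\bar h_{J'}]=\sum_{j\ge2}\binom kj\sigma_j^2\le\frac{k(k-1)}{m(m-1)}\bE[h^2]\le\frac{2k(k-1)}{m^2}\bE[h^2].
\]
Put $a\equiv|A|$ and $\lambda\equiv m^2/n\le1$. Choose $J$ and $J'$ independently and uniformly among the sets of size $m$ containing $A$, and write $|J\cap J'|=a+K$. A given index outside $A$ lies in $J$ with probability at most $m/n$, and a given pair of such indices with probability at most $(m/n)^2$. Hence $\bE[K]\le\lambda$ and $\bE[K(K-1)]\le\lambda^2$, and for $a=0,1,2$,
\[
\bE[(a+K)(a+K-1)]\le a(a-1)+2a\lambda+\lambda^2\le7\lambda^{2-a}.
\]
Since $\binom{n-a}{m-a}\le(m/n)^{a-1}\binom{n-1}{m-1}$, we conclude that
\[
\bE[r_A^2]\le\frac1n\Big(\frac mn\Big)^{2a-2}\,\frac{14\lambda^{2-a}}{m^2}\,\bE[h^2]=\frac{14\,\bE[h^2]}{n^{1+a}} . \tag*{\qed}
\]

\begin{thebibliography}{99}

\bibitem[Bentkus et~al.(2009)]{BJZ09}
Bentkus, V., Jing, B.-Y. and Zhou, W. (2009). On normal approximations to U-statistics. \emph{Ann. Probab.} 37, 2174--2199.

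\bibitem[Chen et~al.(2011)]{CGS11}
Chen, L.~H.~Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

\bibitem[Chen and Shao(2007)]{CS07}
Chen, L.~H.~Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13, 581--599.

\bibitem[Ho and Chen(1978)]{HC78}
Ho, S.-T. and Chen, L.~H.~Y. (1978). An $L_p$ bound for the remainder in a combinatorial central limit theorem. \emph{Ann. Probab.} 6, 231--249.

\bibitem[Hoeffding(1948)]{H48}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.

\bibitem[Janisch(2026)]{J26}
Janisch, M. (2026). A truncated-moment Berry-Esseen bound for dependency graphs. arXiv:2611.36519.

\bibitem[Jing et~al.(2026)]{JLWZ26}
Jing, B.-Y., Liu, Y., Wang, S. and Zhou, W. (2026). Optimal normal approximation for symmetric statistics. arXiv:2610.02724.

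\bibitem[Leung et~al.(2023)]{LSZ}
Leung, D., Shao, Q.-M. and Zhang, L. (2023). Another look at Stein's method for Studentized nonlinear statistics with an application to U-statistics. arXiv:2301.02098. Statements and theorem numbers refer to the arXiv text.

\bibitem[R\"ollin(2018)]{R18}
R\"ollin, A. (2018). On quantitative bounds in the mean martingale central limit theorem. \emph{Statist. Probab. Lett.} 138, 171--176.

\bibitem[Shao et~al.(2016)]{SZZ16}
Shao, Q.-M., Zhang, K. and Zhou, W.-X. (2016). Stein's method for nonlinear statistics: a brief survey and recent progress. \emph{J. Statist. Plann. Inference} 168, 68--89.

\bibitem[Shao and Zhang(2019)]{SZ19}
Shao, Q.-M. and Zhang, Z.-S. (2019). Berry-Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47, 61--108.

\bibitem[Shao and Zhou(2016)]{SZ16}
Shao, Q.-M. and Zhou, W.-X. (2016). Cram\'er type moderate deviation theorems for self-normalized processes. \emph{Bernoulli} 22, 2029--2079.

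\end{thebibliography}

\end{document}
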